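\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\text{-var}}
\newcommand{\hol}{\text{-H\"ol}}

\begin{document}
\title[LDP for Adapted Lifts of Gaussian Processes]{Large Deviation Principle for Adapted Lifts of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a Gaussian process to have an adapted lift to the free nilpotent group that satisfies a large deviation principle with a prescribed Cameron--Martin rate function. If Cameron--Martin paths have finite $q$-variation for some $q<2$, we construct an explicit rough path whose rate function is given by Young integration. The exponent $2$ is sharp. The result covers fractional Brownian motion with any Hurst parameter $H>0$. For $H\le 1/4$ no lift in a finite Wiener chaos has this rate function.
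\end{abstract}

\maketitle

\textrm{R\'esum\'e: }\textit{Nous caract\'erisons l'existence d'un rel\`evement adapt\'e v\'erifiant le th\'eor\`eme de Schilder. Le r\'esultat s'applique au mouvement brownien fractionnaire pour tout indice de Hurst.}

\section{Introduction}

The large deviation principle (LDP) of Friz and Victoir \cite{FV07} for an enhanced Gaussian process has two hypotheses. The iterated integrals of smooth approximations of the process must converge, and those of Cameron--Martin paths must converge uniformly on balls. The rate function involves only the latter. For fractional Brownian motion (fBm) it makes sense for every $H>0$, but the first hypothesis confines the theorem to $H>1/4$. We remove that hypothesis by constructing the lift.

Earlier LDPs are in \cite{LQZ,MS}. The result of \cite{FV07} was extended to covariances of finite $\rho$-variation, $\rho<2$, in \cite[Ch.~15]{FV10}, and to models in a finite Wiener chaos in \cite{HW,ChF}. Lifts of fBm with $H\le1/4$ exist \cite{LV,U,NT}, and stationary, causal, self-similar ones were recently given by Xu \cite{Xu}. The probabilistic constructions just cited lie in a finite chaos. We show that such a lift never has the Young rate function when $H\le1/4$ (Proposition \ref{chaos}).

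Theorem \ref{iff} states that an adapted lift with a prescribed rate function exists if and only if the prescribed lift of Cameron--Martin paths is weakly continuous on balls. Theorem \ref{main} gives an explicit lift with the Young rate function, in a modulus topology finer than all $\alpha$-H\"older topologies, $\alpha<H$. Theorem \ref{qvar} applies it to \emph{every} continuous centered Gaussian process whose Cameron--Martin paths have finite $q$-variation for some $q<2$; this fails for $q=2$. Corollary \ref{fbm} extends the range $H>1/4$ of \cite{FV07} to $H>0$. For fBm with $H<1/2$, $1/H\notin\mathbb N$, the lift is also stationary, self-similar and isotropic, and the modulus is the exact one.

Our lifts are not local; for $H\le1/4$ no square integrable lift is \cite{CF}. We do not claim that they equal the natural lift when it exists, but see Remark \ref{unique}. For $1/H\in\mathbb N$ we do not obtain stationarity, and our modulus has an extra logarithmic factor.

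\subsection{Paths in the Free Nilpotent Group}

Let $G=G^N(\R^d)$ be the free nilpotent group of step $N$, with projections $\pi_k$ to the tensor levels, dilations $\delta_\lambda$, Carnot--Carath\'eodory norm $\|\cdot\|$ and metric $d$. The norm is subadditive and equivalent to $\max_k|\pi_k(\cdot)|^{1/k}$. We write $\bx_{s,t}=\bx_s^{-1}\otimes\bx_t$. A continuous path $x$ of finite $q$-variation, $q<2$, has a Young lift $S_N(x)$, and
\begin{equation}\label{young}
\|S_N(x)_{s,t}\|\le C|x|_{q\var;[s,t]}.
\end{equation}
If $x^n\to x$ uniformly with bounded $q$-variation, then $S_N(x^n)\to S_N(x)$ uniformly. See \cite{FV10} for these facts.

For a bounded, positive, continuous function $\phi$ on $(0,1]$ and paths started at the unit, put
\[
d_\phi(\bx,\by)=\sup_{0\le s<t\le1}\frac{d(\bx_{s,t},\by_{s,t})}{\phi(t-s)} .
\]
We write $d_\alpha$ when $\phi(u)=u^\alpha$; the metric $d_0$ gives the uniform topology. Treating short and long increments separately, one sees that $d_\phi(\bx^n,\bx)\to0$ if $\bx^n_t\to\bx_t$ for dyadic $t$ and
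\begin{equation}\label{small}
\lim_{u\to0}\limsup_{n}\sup_{0<t-s\le u}\frac{\|\bx^n_{s,t}\|+\|\bx_{s,t}\|}{\phi(t-s)}=0 .
\end{equation}
Suppose also that $[0,1]$ is cut into a bounded number of intervals, which may depend on $n$. For paths of bounded H\"older norm, $d_\alpha$-convergence on each interval implies $d_\alpha$-convergence on $[0,1]$, by dilation and uniform continuity of $\otimes$ on bounded sets.

\subsection{Gaussian Process}

Throughout, $X$ is a continuous centered Gaussian process in $\R^d$ with $X_0=0$, indexed by $[0,1]$ or $\R$ and realized as the coordinate process. Its components need not be independent. Let $\cH$ be its Cameron--Martin space and $\cK$ the unit ball of $\cH$. On $\cK$ the weak and locally uniform topologies agree and are compact. For a Borel set $A$ with $\PP(A)\ge1/2$, Borell's inequality gives
\begin{equation}\label{borell}
\PP(X\notin A+\lambda\cK)\le e^{-\lambda^2/2},\qquad\lambda\ge0 .
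\end{equation}
If $A$ is also symmetric, the Cameron--Martin formula gives
\begin{equation}\label{shift}
\PP(X\in A+h)\ge\tfrac12e^{-|h|_\cH^2/2},\qquad h\in\cH .
\end{equation}
We refer to \cite{Bog,Le}.

\subsection{Lifts and Rate Functions}

A \emph{lift} of $X$ is a continuous $G$-valued process $\bX$ which is a measurable function of $X$, starts at the unit, and has $\pi_1\bX=X$. A map on paths is \emph{causal} if its value up to time $t$ depends only on its argument up to time $t$. A map $\Sigma$ on $\cH$ defines the rate function
\[
J_\Sigma(\by)=\inf\{\tfrac12|h|_\cH^2:\Sigma(h)=\by\},\qquad \inf\emptyset=\infty.
\]
When $\Sigma(h)=S_N(h)|_{[0,1]}$ we call it the \emph{Young rate function} $J$. All LDPs have speed $\eps^{-2}$. As our path spaces need not be separable, upper bounds refer to outer probability and lower bounds to inner probability.

\section{Isoperimetry and $G^N(\R^d)$-valued Paths}

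The first lemma is a form of the isoperimetric argument of Borell and Ledoux \cite{Le}. It replaces the chaos estimates of \cite{FV07}.

\begin{lemma}\label{ldp}
Let $\Sigma$ map $\cH$ to a metric space and be weakly continuous on balls. Let $F_\eps$ be maps from paths to the same space, and let $A$ be a symmetric Borel set with $\PP(A)\ge1/2$. Assume that for each $R>0$ there are Borel sets $B_\eps$ with $\PP(B_\eps^c)\le2e^{-R^2/(2\eps^2)}$, such that $F_{\eps_n}(\omega_n)\to\Sigma(h)$ whenever
\begin{equation}\label{seq}
\eps_n\to0,\quad \omega_n=w_n+h_n/\eps_n\in B_{\eps_n},\quad w_n\in A,\quad R\cK\ni h_n\to h\text{ weakly}.
\end{equation}
Then $(F_\eps(X))_{\eps>0}$ satisfies an LDP with good rate function $J_\Sigma$.
\end{lemma}

\begin{proof}
The level set $\{J_\Sigma\le R^2/2\}$ equals $\Sigma(R\cK)$, which is compact. Let $D$ be closed with $\inf_DJ_\Sigma>R^2/2$. For small $\eps$, the map $F_\eps$ sends no point of $(A+\eps^{-1}R\cK)\cap B_\eps$ into $D$. Otherwise a weakly convergent subsequence would give $h\in R\cK$ with $\Sigma(h)\in D$. By \eqref{borell}, $\PP(F_\eps\in D)\le3e^{-R^2/(2\eps^2)}$.

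Let $O$ be open, $\Sigma(h)\in O$ and $R>|h|_\cH$. For small $\eps$, the map $F_\eps$ sends $(A+h/\eps)\cap B_\eps$ into $O$. The lower bound follows from \eqref{shift}.
\end{proof}

Next we need a causal version of the extension theorem of \cite{LV}. We follow the level-by-level scheme of Broux and Zambotti \cite{BZ}, with a different sewing map. For $\alpha=0$, ``$\alpha$-H\"older'' means continuous.

\begin{lemma}\label{ext}
Let $0\le\alpha<1/N$. To $\alpha$-H\"older paths $\bz$ in $G$ and $w$ in $\R^d$, started at the origin, one can assign an $\alpha$-H\"older path $\mathcal E(\bz,w)$ in $G$ with first level $\pi_1\bz+w$. The map $\mathcal E$ is causal and measurable, and commutes with dilations. Moreover $d_\alpha(\mathcal E(\bz,w),\bz)\to0$ as $|w|_{\alpha\hol}\to0$, uniformly over $\bz$ of bounded H\"older norm.
\end{lemma}

\begin{proof}
For $\alpha=0$ take $\bz_t\otimes\exp(w_t)$. Let $\alpha>0$, and extend paths by constants to negative times. We build $\bx=\mathcal E(\bz,w)$ so that level $k$ of $\log\bx_{s,t}-\log\bz_{s,t}$ is at most $C|w|_{\alpha\hol}|t-s|^{k\alpha}$, with $C$ uniform on bounded sets. Level one is prescribed.

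Given the levels below $k$, provisionally set level $k$ of $\log\bx_t$ to zero. Let $a_{s,t}$ be level $k$ of $\log\bx_{s,t}-\log\bz_{s,t}$. By the Baker--Campbell--Hausdorff formula, $b(s,u,t)=a_{s,t}-a_{s,u}-a_{u,t}$ is the difference of two values of a graded polynomial of degree $k$ in the lower levels. Hence $|b(s,u,t)|\le K|t-s|^\gamma$, where $\gamma=k\alpha<1$ and $K=C|w|_{\alpha\hol}$.

For $U\in[0,1)$ put $t_{-1}=-1$, and for $n\ge0$ let $t_n$ be the last point of $2^{-n}\mathbb Z-U$ not exceeding $t$. Define
\[
f_t=a_{0,t}-\int_0^1\sum_{n\ge-1}b(t_n,t_{n+1},t)\,dU .
\]
This is causal and linear in $a$. For every $m$,
\[
a_{0,t}-\sum_{n<m}b(t_n,t_{n+1},t)=\sum_{n<m}a_{t_n,t_{n+1}}+a_{t_m,t}.
\]
Given $s<t$, let $m$ be the last index with $s_m=t_m$. The contribution of $U$ to $f_t-f_s$ is then $a_{s,t}+O(K2^{-m\gamma})$. The set of $U$ with a given value of $m$ has measure at most $1\wedge2^{m+1}(t-s)$. Summing over $m$ gives $|a_{s,t}-f_t+f_s|\le CK|t-s|^\gamma$. Multiplying $\bx_t$ by $\exp(-f_t)$, which is central at step $k$, completes the induction.
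\end{proof}

\section{Large Deviation Results for General Skeletons}

Fix $N\ge1$ and $0\le\alpha<1/N$. Let $\mathbf E$ consist of the paths $\bz:[0,1]\to G$ started at the unit with $\|\bz_{s,t}\|=o(|t-s|^\alpha)$ uniformly as $t-s\to0$. Let $E$ be the corresponding separable Banach space of $\R^d$-valued paths. We assume $X\in E$ a.s., which is automatic for $\alpha=0$. Then $\cH$ embeds compactly in $E$.

A \emph{skeleton} is a causal map $\Sigma:\cH\to\mathbf E$ with $\pi_1\Sigma(h)=h$ and $\Sigma(\lambda h)=\delta_\lambda\Sigma(h)$ for $\lambda>0$.

\begin{theorem}\label{iff}
For a skeleton $\Sigma$ the following are equivalent.
\begin{enumerate}
\item[(i)] For some lift $\bX$, the family $(\delta_\eps\bX)$ satisfies an LDP in $\alpha$-H\"older topology with good rate function $J_\Sigma$.
\item[(ii)] The same holds for some lift adapted to the filtration of $X$.
\item[(iii)] $\Sigma:\cK\to(\mathbf E,d_\alpha)$ is weakly continuous.
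\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), $\Sigma(\cK)$ is a compact level set and $\pi_1$ is a continuous bijection from it onto $\cK$. This gives (iii). It remains to deduce (ii) from (iii).

\emph{Step 1: causal approximations.} Fix $m$ and let $t_i=i2^{-m}$. Consider the orthogonal projection of $\cH$ onto the span of the representers of evaluation at the points of $2^{-n}\mathbb Z\cap[0,t_i]$. It is a linear function of the values at those points. Extend it to such a function $P_{i,n}:E\to\cH$.

As $n\to\infty$, $\Sigma(P_{i,n}h)\to\Sigma(h)$ on $[0,t_i]$, uniformly in $h\in\cK$. Indeed, if $h_n\to h$ and $P_{i,n}h_n\to k$ weakly along a subsequence, then $k=h$ on $[0,t_i]$, and we apply (iii) and causality.

Let $Z_m(x)$ be constant on $[0,t_1]$ and have on $[t_i,t_{i+1}]$ the increments that $\Sigma(P_{i,n}x)$ has on $[t_{i-1},t_i]$. As $n\to\infty$, $Z_m(h)$ tends to $\Sigma(h)$ delayed by $2^{-m}$. By \eqref{small} and compactness of $\Sigma(\cK)$, the effect of this delay vanishes uniformly as $m\to\infty$. So we can choose $n=n(m)$ such that
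\begin{equation}\label{approx}
d_\alpha(Z_m(h),\Sigma(h))\to0\quad\text{uniformly on balls of }\cH .
\end{equation}
Each $Z_m$ is causal, commutes with dilations, and is a continuous function of finitely many values of $x$. In particular $\|Z_m(x)\|_{\alpha\hol;[0,t]}\le c_m\sup_{[0,t]}|x|$ for some $c_m$.

\emph{Step 2: gluing.} Choose $0=T_0<T_1<\cdots$ tending to infinity so fast that $m(c_1+\dots+c_m)T_{m-1}\le T_m$ and
\begin{equation}\label{uc}
d_\alpha(Z_m(x),Z_m(x'))\le1/m\quad\text{if }|x|_\infty\le m,\ |x-x'|_\infty\le m/T_m .
\end{equation}
Put $\tau_m=1\wedge\inf\{t:|x_t|\ge T_m\}$. Let $Z(x)$ be constant on $[0,\tau_1]$ and have the increments of $Z_m(x)$ on $[\tau_m,\tau_{m+1}]$. The map $Z$ is causal, so
\[
\bX=\mathcal E\big(Z(X),X-\pi_1Z(X)\big)
\]
is an adapted lift.

\emph{Step 3: the LDP.} We apply Lemma \ref{ldp} with $A$ a ball of $E$ and $B_\eps=E$. Under \eqref{seq}, $x_n=\eps_n\omega_n$ tends to $h$ in $E$. By Lemma \ref{ext} it suffices to prove $\delta_{\eps_n}Z(\omega_n)\to\Sigma(h)$.

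Let $m=m_n$ be the last index with $T_m\le|\omega_n|_\infty$. Passing to subsequences, we may assume that $m_n$ is bounded or tends to infinity. In the first case $h=0$ and $Z(\omega_n)$ is bounded, so the claim holds.

In the second case $\eps_nT_m\le C$, and so $|x_n-h_n|_\infty\le C/T_m$. By \eqref{approx} and \eqref{uc}, both $Z_{m-1}(x_n)$ and $Z_m(x_n)$ tend to $\Sigma(h)$. These two paths supply the increments of $\delta_{\eps_n}Z(\omega_n)$ on $[\tau_{m-1},\tau_m]$ and $[\tau_m,1]$, where $\tau_j=\tau_j(\omega_n)$. On $[0,\tau_{m-1}]$, the H\"older norms of $\delta_{\eps_n}Z(\omega_n)$ and $Z_m(x_n)$ are at most $\eps_n(c_1+\dots+c_m)T_{m-1}\le C/m$. Thus the claim holds on each of the three intervals, hence on $[0,1]$.
\end{proof}

\begin{remark}
Let $\alpha=0$ and let $\Phi_m$ denote dyadic piecewise linear interpolation. The condition of \cite[Theorem 1]{FV07} is that $S_N\circ\Phi_m$ converge uniformly on $\cK$. The limit is then a skeleton satisfying (iii). So the conclusion of that theorem holds, for a suitable adapted lift, whether or not $S_N(\Phi_mX)$ converges.
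\end{remark}

\begin{remark}\label{unique}
Any two lifts as in (i) are exponentially equivalent. Indeed, outside an event of probability $\exp(-(R^2/2+o(1))\eps^{-2})$, both dilated lifts lie in any given neighbourhood of $\Sigma(R\cK)$. They have the same first level, and $\pi_1$ has a uniformly continuous inverse on that compact set.
\end{remark}

\section{An Explicit Lift}

The lift above depends on the law of $X$ and on many choices. We now construct one that depends only on $d$ and on an exponent $H\in(0,1/2]$. Put $N=[1/H]$, and call $H$ \emph{critical} if $NH=1$. Let $\cC$ be the space of paths $x:\R\to\R^d$ with
\[
\sup_{T\ge1}T^{-2\kappa}|x|_{(H-\kappa)\hol;[-T,T]}<\infty\quad\text{for all }\kappa\in(0,H).
\]
In the critical case we also require $x$ to be constant on $(-\infty,0]$, and we construct the lift for nonnegative times only.

Fix $\eps>0$ and $t\in\R$. For a continuous real function $f$ put $f^\pm(v)=f(v)\pm\eps(t-v)^H$ and
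\[
P_tf(v)=\inf_{a\le v}\max\Big\{f^+(a),\ \max_{[a,v]}f^-\Big\},\qquad v\le t .
\]
This path stays between $f^-$ and $f^+$ and moves only when pushed. It is the play operator \cite{KP}, written with the formula of \cite{KLRS,BKR} for the two-sided Skorokhod map. With $\sigma$ the uniform probability on the unit sphere, define
\[
y_t(v)=d\int\theta\,P_t(\theta\cdot x)(v)\,\sigma(d\theta),\qquad v\le t .
\]
Thus $y_t$ is the past of $x$ as seen from time $t$, with a tolerance that grows with age.

\begin{lemma}\label{play}
The path $y_t$ is continuous, and for $v<s\le t$,
\begin{equation}\label{tube}
|y_t(v)-x_v|\le d\eps(t-v)^H,\qquad |y_t(v)-y_s(v)|\le d\eps(t-s)(s-v)^{H-1}.
\end{equation}
Also $y_t(t)=x_t$. If $x$ is constant on $(-\infty,0]$, then $y_t=x_0$ there. Finally, $P_tf$ is monotone on every interval $I$ with $\max_If^-\le\min_If^+$.
\end{lemma}

\begin{proof}
Clearly $f^-\le P_tf\le f^+$. By concavity, replacing $t$ by $s$ changes $f^\pm$ on $(-\infty,v]$ by at most $\eps(t-s)(s-v)^{H-1}$. Since $d\int\theta(\theta\cdot z)\,\sigma(d\theta)=z$, this gives \eqref{tube} and $y_t(t)=x_t$. If $f$ is constant up to time $v$, then $P_tf(v)=f^+(v)$, and the added term averages to zero over $\theta$.

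For $v<v'$, splitting the infimum at $v$ gives
\[
\min\Big\{P_tf(v),\min_{[v,v']}f^+\Big\}\le P_tf(v')\le\max\Big\{P_tf(v),\max_{[v,v']}f^-\Big\}.
\]
This implies continuity. Suppose $\max_If^-\le\mu\le\min_If^+$. If $P_tf\ge\mu$ at the left end of $I$, the first inequality keeps it at least $\mu$, and the second makes it nonincreasing. The other case is symmetric.
\end{proof}

For the rest of this section, $1\le q<2$ and we are given a decomposition
\begin{equation}\label{dec}
x=h+\eps w,\qquad w\in\cC,\qquad |h|_{q\var;[a,b]}\le R|b-a|^H\quad\text{for all }a<b .
\end{equation}
One may always take $h=0$ and $R=0$. We measure the local size of $w$ by
\[
\nu(t,u)=\big(1+u^{-H/2}|w|_{(H/2)\hol;[t-u,t]}\big)^{2/H},\qquad
M(t,u)=\sum_{i\ge0}2^{-iH}\nu(t,2^{-i}u).
\]
The definition of $\cC$ gives, for every $\kappa>0$ and locally uniformly in $t$,
\begin{equation}\label{growth}
1\le M(t,u)\le C(w,\kappa)\max(u,1/u)^\kappa .
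\end{equation}
Constants denoted by $C$ alone do not depend on $\eps,R,h,w$ or on the times.

\begin{lemma}\label{varlem}
For all $t\in\R$ and $u>0$,
\begin{align*}
|y_t|_{1\var;[t-u,t]}&\le CM(t,u)\,u^H\eps^{1-q}(\eps+R)^q,\\
|y_t|_{q\var;[t-u,t]}&\le CM(t,u)\,u^H(\eps+R).
\end{align*}
\end{lemma}

\begin{proof}
Let $I=[t-u,t-u/2]$, $\nu=\nu(t,u)$ and $\eta=\eps(u/2)^H$. On $I$ the half-width of the tube lies in $[\eta,2\eta]$. Cut $I$ into at most $3\nu$ intervals of length at most $u/(4\nu)$. On each, $\eps w$ oscillates by at most $\eta$. Cut also at the successive times when the oscillation of $h$ reaches $\eta$. There are at most $C(R/\eps)^q$ such times.

On each resulting piece $\theta\cdot x$ oscillates by at most $2\eta$. By Lemma \ref{play}, $P_t(\theta\cdot x)$ is monotone there, with variation at most $6\eta$. Hence
\[
|y_t|_{1\var;I}\le C\eta\big(\nu+(R/\eps)^q\big)\le C\nu u^H\eps^{1-q}(\eps+R)^q .
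\]
The oscillation of $y_t-h$ on $I$ is at most $D=C\nu\eta$. An increment of $y_t$ is therefore at most $2D$, or at most twice the increment of $h$. Thus
\[
|y_t|_{q\var;I}^q\le2^q|h|_{q\var;I}^q+(2D)^{q-1}|y_t|_{1\var;I}\le C\nu^qu^{Hq}(\eps+R)^q .
\]
Replace $u$ by $2^{-i}u$ and sum both seminorms over $i\ge0$.
\end{proof}

For $v\le s\le t$ we can now define
\begin{equation}\label{defL}
\begin{aligned}
g_{s,t}(v)&=S_N(y_s)_{v,s}^{-1}\otimes\exp\big(y_t(v)-y_s(v)\big)\otimes S_N(y_t)_{v,t},\\
L^\eps(x)_{s,t}&=\lim_{v\to-\infty}g_{s,t}(v).
\end{aligned}
\end{equation}
The first level of $g_{s,t}(v)$ is $x_t-x_s$. If $x$ is constant on $(-\infty,0]$, then $g_{s,t}$ is constant there, and simply
\[
L^\eps(x)_{0,t}=S_N(y_t)_{0,t}.
\]
For $\ell=t-s>0$ put $M_j=M(s,2^{j+2}\ell)+M(t,2^{j+2}\ell)$ and
\[
\Gamma_{s,t}(w)=\sum_j2^{-j(1-NH)}M_j^N .
\]
The sum is over all $j\ge0$ in the noncritical case. In the critical case it is over $j=0$ and those $j\ge1$ with $2^j\ell<s$. It is finite by \eqref{growth}.

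\begin{proposition}\label{lift}
For $x\in\cC$ the limit in \eqref{defL} exists. It gives the increments of a $G$-valued path which is locally $\alpha$-H\"older for every $\alpha<H$. Under \eqref{dec}, with $\Gamma=\Gamma_{s,t}(w)$ and $2\le k\le N$,
\begin{align}
\big|\pi_k\big(L^\eps(x)_{s,t}-g_{s,t}(s-\ell)\big)\big|&\le C\Gamma^{k/N}\ell^{kH}\eps^{2-q}(\eps+R)^{k-2+q},\label{rem}\\
\|L^\eps(x)_{s,t}\|&\le C\Gamma^{1/N}\ell^H(\eps+R).\label{size}
\end{align}
\end{proposition}

\begin{proof}
Write $g=g_{s,t}$ and $\Delta=y_t-y_s$. Differentiation in $v$ gives
\[
dg=S_N(y_s)_{v,s}^{-1}\otimes\big[dy_s\otimes e^\Delta+d(e^\Delta)-e^\Delta\otimes dy_t\big]\otimes S_N(y_t)_{v,t}.
\]
Levels zero and one of the bracket vanish. Level $i\ge2$ is at most $C|\Delta|^{i-1}(|dy_s|+|dy_t|)$.

Let $u_j=2^j\ell$ and $v\in I_j=[s-2u_j,s-u_j]$. By \eqref{tube}, $|\Delta(v)|\le d\eps2^{-j}u_j^H$. By \eqref{young} and Lemma \ref{varlem}, the two outer factors have norm at most $C\rho_j$, where $\rho_j=M_ju_j^H(\eps+R)$. Also $|\Delta|\le C\rho_j$. Therefore
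\begin{align*}
\int_{I_j}|\pi_k(dg)|&\le C\rho_j^{k-2}\cdot\eps2^{-j}u_j^H\cdot M_ju_j^H\eps^{1-q}(\eps+R)^q\\
&=C2^{-j(1-kH)}M_j^{k-1}\ell^{kH}\eps^{2-q}(\eps+R)^{k-2+q}.
\end{align*}
In the critical case $dg=0$ on $I_j$ for the indices omitted from $\Gamma$. For $k=N$ we have $\sum_j2^{-j(1-kH)}M_j^{k-1}\le\Gamma$. For $k<N$, the bound $M_j^N\le2^{j(1-NH)}\Gamma$ shows that this sum is at most $\Gamma^{k/N}\sum_j2^{-j(1-k/N)}$. This proves convergence and \eqref{rem}. Since $\|g(s-\ell)\|\le C\rho_0$ and $M_0\le\Gamma^{1/N}$, we also get \eqref{size}.

Now take $h=0$. For fixed $s\le u\le t$, with $\Delta'=y_u-y_s$ and $\Delta''=y_t-y_u$, the difference $g_{s,u}(v)\otimes g_{u,t}(v)-g_{s,t}(v)$ equals
\[
S_N(y_s)_{v,s}^{-1}\otimes\big(e^{\Delta'(v)}\otimes e^{\Delta''(v)}-e^{\Delta'(v)+\Delta''(v)}\big)\otimes S_N(y_t)_{v,t}.
\]
The middle factor starts at level two. By \eqref{tube}, \eqref{growth} and Lemma \ref{varlem}, the expression is $O(|v|^{2(H-1)+(N-2)(H+\kappa)})$, which tends to zero for small $\kappa$. This is Chen's relation. Finally, \eqref{growth} gives $\Gamma_{s,t}\le C(w,\kappa)\ell^{-\kappa}$ locally, for every $\kappa>0$. So \eqref{size} yields the H\"older regularity.
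\end{proof}

Write $L=L^1$. The following properties are read off from the formulas.
\begin{enumerate}
\item $L(x)_{s,t}$ is a Borel function of the increments of $x$ up to time $t$.
\item $L$ commutes with orthogonal maps of $\R^d$ and, in the noncritical case, with time shifts.
\item $L(\lambda^{-H}x_{\lambda\cdot})_{s,t}=\delta_{\lambda^{-H}}L(x)_{\lambda s,\lambda t}$ for $\lambda>0$.
\item $\delta_\eps L(x)=L^\eps(\eps x)$.
\end{enumerate}
By (4), small noise is seen through a narrow tube. The factor $\eps^{2-q}$ in \eqref{rem} shows that such a tube preserves the Young integrals of $h$.

\section{LDP for the Explicit Lift}

Let $X$ be indexed by $\R$; a process on $[0,1]$ is extended by constants. In the critical case we assume that $X$ vanishes on $(-\infty,0]$. Our hypothesis is that for some $q\in[1,2)$ and $c<\infty$,
\begin{equation}\label{C}
|h|_{q\var;[s,t]}\le c|t-s|^H|h|_\cH\qquad\text{for all }h\in\cH,\ s<t .
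\end{equation}
Gassiat and Klose \cite{GK} use this inequality, together with $H>1/4$ and $1/q+H>1$, to construct the natural lift. We need neither restriction. Put
\[
\psi(u)=\begin{cases}u^H,&NH<1,\\ (u\log(e/u))^H,&NH=1,\end{cases}
\qquad\phi(u)=\psi(u)\sqrt{\log(e/u)} .
\]

\begin{theorem}\label{main}
Assume \eqref{C}. Then $\bX_t=L(X)_{0,t}$ is an adapted lift of $X$ and a geometric $\alpha$-H\"older rough path for $1/(N+1)<\alpha<H$. On $[0,1]$, the family $(\delta_\eps\bX)$ satisfies an LDP for the metric $d_\phi$ with the good Young rate function $J$. In particular this holds in $\alpha$-H\"older topology for every $\alpha<H$.
\end{theorem}

\begin{proof}
Taking the supremum over $h\in\cK$ in \eqref{C} gives $\EE|X_t-X_s|^2\le C|t-s|^{2H}$. By Kolmogorov's criterion and rescaling,
\[
\EE|X|_{(H-\kappa)\hol;[-T,T]}\le C_\kappa T^\kappa,\qquad \sup_{t,u}\EE\,\nu(t,u)^N<\infty,
\]
where $\nu$ is computed from $w=X$. Summing the first bound over dyadic $T$ gives $X\in\cC$ a.s., so Proposition \ref{lift} provides the rough path. The second bound gives
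\[
\ell^H\big(\EE\,\Gamma_{s,t}(X)\big)^{1/N}\le C\psi(\ell),\qquad 0\le s<t\le1,\quad\ell=t-s .
\]
We now check the hypotheses of Lemma \ref{ldp}. By \eqref{young} and \eqref{C}, $\|S_N(h)_{s,t}\|\le C\ell^H|h|_\cH$. In view of \eqref{small}, $S_N$ is weakly continuous on balls for $d_\phi$.

\emph{Small increments.} As in \cite{FO}, Gaussian tails follow from isoperimetry. Apply \eqref{borell} to $\{w\in\cC:\Gamma_{s,t}(w)\le2\EE\,\Gamma_{s,t}\}$ and use \eqref{size} with $\eps=1$. This gives
\[
\PP\big(\|\bX_{s,t}\|>C\psi(\ell)(1+\lambda)\big)\le e^{-\lambda^2/2}.
\]
Let $B_\eps$ be the event that $\|\bX_{s,t}\|\le C\psi(2^{-n})(1+R/\eps+2\sqrt n)$ for all $n\ge0$ and all dyadic intervals $[s,t]\subset[0,1]$ of length $2^{-n}$. Then
\[
\PP(B_\eps^c)\le e^{-R^2/(2\eps^2)}\sum_n2^ne^{-2n}\le2e^{-R^2/(2\eps^2)}.
\]
Any interval is a union of dyadic ones, at most two of each length. So on $B_\eps$,
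\[
\frac{\|\delta_\eps\bX_{s,t}\|}{\phi(\ell)}\le C\Big(\frac R{\sqrt{\log(e/\ell)}}+\eps\Big).
\]
Thus $\bX$ has modulus $\phi$ a.s., and \eqref{small} holds along any sequence \eqref{seq}.

\emph{Fixed times.} Choose constants $K_t$ so that the symmetric set
\[
A=\{w\in\cC:\Gamma_{0,t}(w)\le K_t\text{ for all dyadic }t\in(0,1]\}
\]
has probability at least $1/2$. Under \eqref{seq}, $\delta_{\eps_n}L(\omega_n)=L^{\eps_n}(h_n+\eps_nw_n)$, and \eqref{dec} holds with $cR$ in place of $R$. Fix a dyadic $t>0$. By \eqref{rem}, the increment over $[0,t]$ differs from $g_{0,t}(-t)$ by $O(\eps_n^{2-q})$.

The oscillation of $w_n$ on $[-t,t]$ is bounded in terms of $K_t$. By \eqref{tube}, the increments of $y_0$ on $[-t,0]$ and of $y_t$ on $[-t,t]$ converge uniformly to those of $h$, and $y_t(-t)-y_0(-t)\to0$. Their $q$-variations are bounded by Lemma \ref{varlem}. Hence
\[
g_{0,t}(-t)\to S_N(h)_{-t,0}^{-1}\otimes S_N(h)_{-t,t}=S_N(h)_{0,t}.
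\]
Together with \eqref{small} this gives convergence in $d_\phi$, and Lemma \ref{ldp} applies.
\end{proof}

\section{LDP for Two Classes of Gaussian Processes}

We first show that \eqref{C} always holds after a change of time, as soon as Cameron--Martin paths are in the Young regime.

\begin{theorem}\label{qvar}
Let $X$ be a continuous centered Gaussian process on $[0,1]$ with $X_0=0$. Assume that every $h\in\cH$ has finite $q$-variation for some fixed $q\in[1,2)$. Let $p>2q/(2-q)$ be a non-integer. Then $X$ has an adapted lift to a geometric $p$-rough path $\bX$ such that $(\delta_\eps\bX)$ satisfies an LDP in $p$-variation topology with the good Young rate function.
\end{theorem}

\begin{proof}
Choose $r\in(2q/(2-q),p)$ with $[r]=[p]$, and define $q'\in(q,2)$ by $1/q'=1/2+1/r$. Put
\[
\gamma(s,t)=\sup_{h\in\cK}|h|_{q'\var;[s,t]} .
\]
By the closed graph theorem, $\cK$ is bounded in $q$-variation. It is also equicontinuous, so by interpolation $\gamma(s,t)\to0$ uniformly as $t-s\to0$. Since $\gamma$ is subadditive, $F(t)=\gamma(0,t)^r$ is continuous.

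We claim that $\gamma^r$ is superadditive. Let $s<u<t$, $h_1,h_2\in\cK$ and $a_1^2+a_2^2=1$ with $a_i\ge0$. Put $h^\pm=a_1h_1\pm a_2h_2$. By convexity, superadditivity of the $q'$-th power of the variation, and the parallelogram law,
\[
a_1^{q'}|h_1|_{q'\var;[s,u]}^{q'}+a_2^{q'}|h_2|_{q'\var;[u,t]}^{q'}
\le\tfrac12\sum_\pm|h^\pm|_{q'\var;[s,t]}^{q'}\le\gamma(s,t)^{q'}.
\]
Maximizing over $h_i$ and $a_i$ gives $\gamma(s,u)^r+\gamma(u,t)^r\le\gamma(s,t)^r$.

Thus $\gamma(s,t)^r\le F(t)-F(s)$. With $\vartheta(t)=(t+F(t))/(1+F(1))$, the process $X\circ\vartheta^{-1}$ satisfies \eqref{C} with exponents $q'$ and $H=1/r$. Apply Theorem \ref{main} with $\alpha=1/p$ and change time back.
\end{proof}

The second class is that of Coutin and Qian \cite{CQ}. Each component $x$ of $X$ is assumed to satisfy
\begin{equation}\label{CQ}
\EE|x_{s,t}|^2\le c|t-s|^{2H},\qquad
|\EE(x_{s,s+u}x_{t,t+u})|\le c\,u^2|t-s|^{2H-2}\quad(0<u<t-s).
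\end{equation}
For $H>1/2$ no enhancement is needed. The next lemma improves the exponent $1/(H+1/4)$ of \cite{FV07}. Closely related embeddings are in \cite{FV06,FGGR}.

\begin{lemma}\label{emb}
Let $0<H\le1/2$. Then \eqref{CQ} implies \eqref{C} for every $q\in(1/(H+1/2),2)$.
\end{lemma}

\begin{proof}
It suffices to treat one component. Split $[s,t]$ into $2^n$ intervals $I_{n,k}$ of length $u$. By \eqref{CQ} and Cauchy--Schwarz, the covariance matrix of the increments has entries at most $Cu^{2H}(1+|k-l|)^{2H-2}$ in absolute value. Its operator norm is therefore at most $C(1+n)u^{2H}$. Since $h_t=\EE(\xi x_t)$ with $\EE\xi^2=|h|_\cH^2$, the increments of $h$ satisfy $\sum_k|h(I_{n,k})|^2\le C(1+n)u^{2H}|h|_\cH^2$. Dyadic decomposition and the inequalities of Minkowski and H\"older give
\begin{align*}
|h|_{q\var;[s,t]}&\le2\sum_n\Big(\sum_k|h(I_{n,k})|^q\Big)^{1/q}\\
&\le C|t-s|^H|h|_\cH\sum_n\sqrt{1+n}\;2^{n(1/q-1/2-H)},
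\end{align*}
and the series converges.
\end{proof}

\begin{corollary}\label{fbm}
The conclusions of Theorem \ref{main} hold for every process on $[0,1]$ satisfying \eqref{CQ} with $0<H\le1/2$. For fBm on $[0,\infty)$ the lift is $H$-self-similar and $O(d)$-invariant in law. If $1/H\notin\mathbb N$, the conclusions also hold for two-sided fBm, whose lift has stationary increments in addition to these symmetries.
\end{corollary}

\begin{proof}
Combine Lemma \ref{emb}, Theorem \ref{main} and properties (1)--(3) of $L$.
\end{proof}

By Lyons' continuity theorem and the contraction principle, we obtain a Freidlin--Wentzell theorem for every $H>0$. For $C_b^\infty$ vector fields $V$ and a fixed initial point, the adapted solutions of $dY=V(Y)\,d(\delta_\eps\bX)$ satisfy an LDP in uniform topology. The good rate function is $\inf\frac12|h|_\cH^2$, taken over those $h$ for which the given path solves the Young equation $dy=V(y)\,dh$.

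\section{Optimality}

For $1/H\notin\mathbb N$, the modulus $\phi$ is the exact modulus of fBm itself, so it cannot be replaced by a function that is $o(\phi)$. Also, fBm has infinite $p$-variation for $p<1/H$. By Lemma \ref{emb}, the threshold $2q/(2-q)$ in Theorem \ref{qvar} cannot be lowered. Two further obstructions concern the signed area $\mathcal A(h)=\frac12\int_0^1(h^1dh^2-h^2dh^1)$.

\begin{proposition}
There is a Gaussian process in $\R^2$ which satisfies \eqref{C} with $q=2$ and $H=1/2$, and for which no good rate function on $G^2(\R^2)$-valued paths equals $\frac12|h|_\cH^2$ at $S_2(h)$ for all smooth $h\in\cH$.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. With independent standard real Gaussians $\xi_n$, put
\[
e_n(t)=\sum_{n^2\le j<(n+1)^2}2^{-j/2}\big(e^{2\pi i2^jt}-1\big),\qquad X=\sum_{n\ge1}\xi_ne_n .
\]
The series converges uniformly a.s., and $(e_n)$ is an orthonormal basis of $\cH$. Every $h\in\cK$ satisfies
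\[
|h_t-h_s|\le C\sum_j2^{-j/2}\min(1,2^j|t-s|)\le C|t-s|^{1/2},
\]
which gives \eqref{C} with $q=2$. But $\mathcal A(e_n)=\pi(2n+1)$, so the paths $S_2(e_n)$ lie in no compact set.
\end{proof}

\begin{proposition}\label{chaos}
Let $X$ be fBm with $H\le1/4$ and $d,N\ge2$. Let $\bX$ be a lift such that $(\delta_\eps\bX)$ satisfies an LDP in uniform topology with the Young rate function. Then the area $a=\frac12(\bX^{12}_1-\bX^{21}_1)$ lies in no finite sum of Wiener chaoses.
\end{proposition}

\begin{proof}
Fix $h\in\cH$ and $\eta>0$. Let $D$ be the closed set of paths $\by$ with $|\pi_1\by-h|_\infty\le\eta'$ whose area differs from $\mathcal A(h)$ by at least $\eta$. Since $J$ is good and is finite only on Young lifts, $\inf_DJ>|h|_\cH^2$ for small $\eta'$. By the Cameron--Martin formula and Cauchy--Schwarz,
\[
\PP\big(\delta_\eps\bX(X+h/\eps)\in D\big)\le e^{|h|_\cH^2/(2\eps^2)}\,\PP(\delta_\eps\bX\in D)^{1/2}\to0 .
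\]
Hence $\eps^2a(X+h/\eps)\to\mathcal A(h)$ in probability.

Suppose $a$ is a sum of multiple Wiener integrals with symmetric kernels $f_k\in\cH^{\otimes k}$, $k\le n$. Then $a(X+h/\eps)$ is a polynomial in $1/\eps$, in which $\eps^{-n}$ has coefficient $\langle f_n,h^{\otimes n}\rangle$. It follows that $f_k=0$ for $k>2$ and that $\mathcal A(h)=\langle f_2,h\otimes h\rangle$ for all $h$.

Take a real $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. In the first two coordinates put
\[
u_m=m^{-H-1/2}\chi(t)(\cos2\pi mt,0),\qquad v_m=m^{-H-1/2}\chi(t)(0,\sin2\pi mt).
\]
By the spectral representation of fBm, the $\cH$-norm of a function in $C_c^\infty(0,1)$ is bounded by a multiple of its Sobolev norm of order $H+1/2$. So $(u_m)$ and $(v_m)$ are images of an orthonormal sequence under bounded operators. Therefore $\sum_m\langle f_2,u_m\otimes v_m\rangle^2<\infty$. However,
\[
2\langle f_2,u_m\otimes v_m\rangle=\mathcal A(u_m+v_m)=\pi m^{-2H},
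\]
and $\sum_m m^{-4H}$ diverges for $H\le1/4$.
\end{proof}

\end{document}
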